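# Full-Distance Erasure Decoders for Qubit Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit loss that is heralded only at readout leaves the decoder unsure which gates were skipped. For general high-rate qLDPC codes, the neural-network and belief-propagation decoders developed for this problem carry no distance guarantee. We give syndrome extraction circuits for every CSS code in which a local lookup turns such losses into located erasures. Gaussian elimination then corrects any $d-1$ loss faults, the most that distance $d$ allows. One circuit handles gate-skipping loss with about twice the usual number of entangling gates. A second also handles partner dephasing and correlated two-atom loss, and with a minimum-weight decoder it corrects $f$ loss faults and $t$ Pauli faults whenever $f+2t<d$. For qLDPC families we prove a threshold, and under pure loss an error exponent of $d$ with linear expected decoding time. For the $[[144,12,12]]$ Gross code, the loss distance and the Pauli distance both become 12. We prove that the walking circuit for this code has loss distance at most 10, so no decoder for that circuit can match this scaling. All results are analytical.

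## I. Introduction

Qubit loss is a leading error in neutral-atom processors. A lost atom skips its remaining gates, and the loss is often noticed only when its readout returns a third outcome [1–3]. This herald identifies the atom, but not the time at which it was lost.

A distance-$d$ code corrects $d-1$ located erasures [4], and the correction can be found by linear algebra. Delayed heralds put both properties at risk. We call the smallest number of loss faults that can defeat an optimal decoder the *loss distance* of a circuit.

For the rotated surface code, the Mid-SWAP and moonwalking circuits reach the full distance with integer programming or branch-and-bound decoding [5, 6]. The efficient matching decoder of Ref. [5] is guaranteed about $2d/3$. Further results cover unrotated and foliated surface codes and hypergraph product codes [5, 7], and they rely on the structure of those codes. Pavlovich et al. also report that none of their circuits keeps erasure scaling under three-outcome readout if a loss can dephase its gate partner [6]. Wang and Brun treat general codes, using adaptive measurement sequences and loss-detection units [8].

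For other high-rate codes the evidence is numerical. Staples et al. [1] train a convolutional decoder on a walking circuit for the Gross code [9]. They state that this circuit has Pauli distance 10 and loss distance at most 12. Guo et al. [10] extend belief propagation to delayed heralds, and fit a pure-loss exponent of 13.82 for a Mid-SWAP circuit on the same code. Both works note that exponents above $d$ can arise at finite noise.

Here we attain the full distance for every CSS code, with a polynomial-time decoder for pure loss. The circuits are non-adaptive, need no mid-circuit erasure checks, and have constant depth per round for qLDPC codes. One of them tolerates the complete noise model of Ref. [1]. We also show that the Gross code requires a change of circuit: the walking and Mid-SWAP circuits can both be defeated by ten losses.

Our tools have earlier sources. Flag qubits were developed for Pauli faults [11, 12], and Prabhu and Reichardt used Gray-code flag sequences to locate a single such fault [13]. Cat-state extraction is due to Shor [14], and graph cuts have been used to protect cat states from Pauli faults [15]. We bound loss by Pauli errors in the manner of Ref. [5], and count clusters as in Refs. [16, 17]. Our contribution is a pair of gadgets whose ambiguity grows by at most one data qubit per loss fault, even when the flags are themselves lost, and the guarantees that follow.

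## II. Locating Loss with Flags

We use two loss models, specified in App. A. Under *plain* loss, a fault removes one atom. Under *Rydberg* loss, a fault at a $CZ$ gate removes one or both atoms and may apply $Z$ to a survivor. The second model includes the first, as well as the loss channel of Ref. [1].

Each round consists of an $X$ phase, a $Z$ phase and a teleportation step.

- In the $Z$ phase, each $Z$ check is measured by a *gadget*. Its atoms start in $|+\rangle$, interact through $CZ$ gates and are measured in the $X$ basis. Different gadgets may be interleaved freely.
- The $X$ phase is the same, conjugated by $H$ on the data.
- In the last step, each data atom undergoes a $CZ$ with a fresh $|+\rangle$ and is measured in the $X$ basis, with outcome $\mu$. After an $H$, the fresh atom holds the qubit with a byproduct $Z^\mu$.

Gadget atoms that touch the data are *carriers*, and the others are *flags*. For a check of weight $w$, the gate on its $i$-th data qubit is *leg* $i$. A gadget applies operators $Z^v$ to the data, and we call $v\in\mathbb F_2^w$ a *word*. The all-ones word $\mathbf 1$ is the check itself, so the relevant size of a word is

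$$\|v\|=\min(|v|,\,w-|v|)\le\lfloor w/2\rfloor .$$

Consider first a lone carrier with computational value $a$. If it is lost after $j$ legs, it has applied $Z^a$ to the first $j$ data qubits. The decoder knows neither $a$ nor $j$, so one loss can leave several data qubits in doubt. The two gadgets below remove this ambiguity.

**The clock gadget** is for plain loss. It has one carrier and $m=\lceil w/2\rceil$ flags. Writing $L_i$ for leg $i$ and $F_i$ for a gate with flag $i$, the carrier performs

$$L_1\,F_1\,L_2\,F_2\cdots L_m\,F_m\;L_{m+1}\,F_1\,L_{m+2}\,F_2\cdots L_{2m}\,F_m ,$$

with $L_{2m}$ omitted for odd $w$. The carrier's outcome is the check outcome. The *closed* clock has one more flag $F_0$, coupled at the very beginning and the very end. It is needed only when Pauli faults are present.

We call the $2m$ gates with $F_1,\dots,F_m$ *ticks*. They divide time into $2m$ *windows*, with leg $j$ in window $j$. The time after the last tick counts as window 1, so the windows form a circle.

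Without loss, the two ticks on each flag cancel. If the carrier is lost with $a=1$, the flags keep the pattern of the window in which it stopped. For $w=6$, the six patterns are

$$000,\quad100,\quad110,\quad111,\quad011,\quad001 .$$

The lookup returns a reference word $v_0$ and a set of erased legs. If the carrier survives, $v_0=0$ and nothing is erased. Otherwise, the windows whose patterns agree with the surviving flags form an arc, beginning at some window $j_0$. We erase the legs in this arc and let $v_0$ be the indicator of legs $1,\dots,j_0-1$.

This rule uses the fact that an atom is lost only once. The linear span of the carrier's possible loss responses contains an unflagged error on every leg. A decoder that worked with that span would have to erase the whole check.

**The cat gadget** is for Rydberg loss. It has one carrier per leg. The carriers are the vertices of the complete bipartite graph $K_{\lfloor w/2\rfloor,\lceil w/2\rceil}$, and each edge has a flag coupled to its two ends. The flag on edge $\{i,j\}$ reveals $v_i+v_j$, which fixes the applied word up to $\mathbf 1$. The sum of the carrier outcomes is the check outcome.

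For the lookup, we delete the lost carriers and lost flags from the graph and take a largest remaining component. Its flags determine $v_0$ on that component, up to complement. All other legs are erased.

**Proposition 1.** *Suppose there are no Pauli faults, and $n$ loss faults remove atoms of a gadget. Up to $\mathbf 1$, every word consistent with the gadget's record differs from $v_0$ only on erased legs. Every word supported on the erased legs has $\|v\|\le n$.*

The proof is in App. B.

The clock is nearly as small as a one-carrier gadget with this property can be, for $w\ge4$. If two legs had no flag gate between them, one loss would leave both in doubt. Losing the carrier and all flags leaves $\lfloor w/2\rfloor$ legs in doubt. Such a gadget therefore needs at least $2w-1$ gates and $\lfloor w/2\rfloor-1$ flags. For even $w$, the clock uses $2w$ gates and $w/2$ flags.

## III. Erasure Decoder for Loss

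A *detector* is the sum of two consecutive outcomes of the same check. The *erasure decoder* applies the lookup to every gadget and accounts for the reference words and teleportation byproducts. It then treats the following as unknown bits:

- the error on each erased leg;
- the errors on the qubit held by each lost data atom, during that atom's lifetime;
- the outcome of each gadget that lost an atom or was to act on a lost data atom.

The detectors are linear in these bits. The decoder takes any solution, found by Gaussian elimination.

When Pauli faults are present, we use a *minimum-weight decoder*. It finds the fewest gates at which Pauli faults, together with the heralded losses, could explain the record. App. C defines both decoders precisely.

**Theorem.** *Take a CSS code of distance $d$ and any number of rounds. Use clock gadgets under plain loss, or cat gadgets under Rydberg loss.*

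*(a) Without Pauli faults, the erasure decoder runs in polynomial time and corrects any $f<d$ loss faults.*

*(b) With cat gadgets, or with closed clocks if all checks have weight at most 7, the minimum-weight decoder corrects any $f$ loss faults and $t$ Pauli faults with $f+2t<d$.*

*(c) There is a $\theta_0>0$, depending only on the maximum check weight and qubit degree, with the following property. In setting (a) or (b), if $\theta=\max(p_{\rm loss},\sqrt{p_{\rm Pauli}})\le\theta_0/2$, then the logical error rate satisfies*

$$p_L\le 2N\,(\theta/\theta_0)^d ,$$

*where $N$ is the total number of gadgets and data atoms. In setting (a), the expected decoding time is then $O(N)$.*

The bound in (a) is optimal, because losing the $d$ data atoms that support a minimum-weight logical operator destroys encoded information. Part (c) has the threshold form that Ref. [5] uses to define full loss distance in the presence of Pauli noise.

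## IV. The Gross Code at Full Distance

The Gross code has 144 checks of weight six and distance 12 [9], so both gadgets satisfy the whole theorem. The existing circuits fall short of this distance.

**Proposition 2.** *For the Gross code:*

*(a) The standard schedule of Ref. [9] gives loss distance at most 10 in both loss models. This holds whether data and ancilla atoms exchange roles at the last CNOT of each check (walking) or at the first (Mid-SWAP).*

*(b) Under Rydberg loss, every circuit with separate $X$ and $Z$ phases and one ancilla per check has loss distance at most 6, for any gate order.*

App. D exhibits the faults. The comparison is as follows, with teleportation included in the gate counts.

| Circuit | Loss model | Entangling gates per round | Loss distance | Pauli distance |
|---|---|---|---|---|
| Walking [1] | either | 864 | $\le10$ | 10 [1] |
| Two phases, no flags | Rydberg | 1008 | $\le6$ | |
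| Clock | plain | 1872 | **12** | |
| Closed clock | plain | 2160 | **12** | **12** |
| Cat | Rydberg | 3600 | **12** | **12** |

Consider the noise model of Ref. [1], with strength $p$ and loss fraction $\lambda$.

- For $\lambda=1$, every decoder for the walking circuit has $p_L=\Omega(p^{10})$. The cat circuit with Gaussian elimination has $p_L=O(p^{12})$.
- For $\lambda<1$, the walking circuit has $p_L=\Omega(p^5)$. The cat circuit with the minimum-weight decoder has $p_L=O(p^6)$.

At every loss fraction, the cat circuit therefore improves on any decoder for the walking circuit by a factor that diverges as $p\to0$. Proposition 2 also shows that the exponents above 12 seen in Refs. [1, 10] cannot persist at low noise.

## V. Discussion

A constant number of additional gates per check gives delayed loss both advantages of erasure on any CSS qLDPC code: the full distance, and decoding by linear algebra.

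The price is the gate count, and our comparison is asymptotic. We have not simulated these circuits and do not claim an advantage at $p\approx1\%$, where the extra gates may dominate. The constant $\theta_0$ is far from a realistic threshold estimate. The gadgets can be run in batches on 144 spare atoms, at the cost of depth and idle errors.

The polynomial-time guarantee is for pure loss. With Pauli faults, the minimum-weight decoder may take exponential time. We also assume perfect heralds and treat only memory experiments.

Both circuits have bipartite circuit graphs in the sense of Ref. [1], so the sampler and training method of that work apply to them. This gives a direct way to find the noise level at which the higher exponent begins to pay off.

## Appendix A: Noise Model

The experiment starts from a perfectly encoded state. After the noisy rounds, lost data atoms are identified and replaced, and every check is measured perfectly. The proofs treat $X$ and $Z$ errors separately, so they also apply to a memory prepared and read out in one basis.

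A lost atom skips its later gates, and its readout reports the loss without error. There are three kinds of fault.

- A *plain loss fault* removes one atom just before or just after a $CZ$ gate.
- A *Rydberg loss fault* at a $CZ$ gate removes one or both of its atoms and may apply $Z$ to a survivor. It counts as one fault in either case.
- A *Pauli fault* is any two-qubit Pauli operator after a $CZ$ gate.

Faults in preparation, idling, single-qubit gates and readout can be moved to a neighboring $CZ$ gate of the same atom.

For part (c), we assume that any specified $f$ loss locations and $t$ Pauli locations are all faulty with probability at most $p_{\rm loss}^f\,p_{\rm Pauli}^t$. The model of Ref. [1] satisfies this with $p_{\rm loss}=\lambda p$ and $p_{\rm Pauli}=(1-\lambda)p$.

## Appendix B: Ambiguity of a Gadget

Fix the heralds and flag outcomes of a gadget $G$. Let $T$ be a set of *suspect* gates, at which Pauli faults are allowed. We define the set $W_G(T)$ of consistent words for each gadget.

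**Definition (consistent words, clock).** Assign a bit $z_j$ to each gate $j$ of the carrier, representing the power of $Z$ applied to its partner, subject to three rules.

1. The carrier has a binary value, initially arbitrary, which may flip only just after a suspect gate. If the carrier is heralded as lost, the value is instead 0 from some time onward.
2. The bit $z_j$ equals this value, except that it is arbitrary at suspect gates.
3. The outcome of each surviving flag is the sum of $z$ over its two gates.

Then $W_G(T)$ consists of the restrictions of these assignments to the legs.

**Definition (consistent words, cat).** The set $W_G(T)$ consists of the words $v$ for which $v_i+v_j$ equals the outcome of flag $\{i,j\}$ whenever that flag and both carriers survive and belong to no suspect gate.

In both gadgets, the bit on a suspect leg is unconstrained. In the cat gadget, so is the bit on the leg of a lost carrier. Proposition 1 concerns $W_G(\emptyset)$.

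*Proof of Proposition 1.* We begin with the clock. If the carrier survives, the word is $0$ or $\mathbf 1$, so suppose it is lost.

Let $u_j$ be the indicator of legs $1,\dots,j-1$. A loss in window $j$ with value 1 produces the pattern of that window and the word $u_j$, possibly with leg $j$ added. A value of 0, or a loss after the last tick, produces the pattern of window 1 and the word $0$ or $\mathbf 1$. In every case, the word agrees with $u_j$ up to $\mathbf 1$ and leg $j$, for a window $j$ that matches the surviving flags.

The two ticks of a flag are $m$ steps apart on the circle. The shorter path between two windows therefore meets each flag at most once. It follows that two windows agree on the surviving flags exactly when all ticks on that path belong to lost flags. The matching windows thus form an arc. Moving along this arc changes $u_j$, up to $\mathbf 1$, only on erased legs. This proves the first claim.

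Let $\ell$ of the $m$ flags be lost, so that $n\ge\ell+1$. If $\ell<m$, the arc cannot contain both ticks of one flag, since it would then contain a tick of every flag. It therefore has at most $\ell$ ticks and at most $\ell+1\le n$ legs. If $\ell=m$, then $n>\lfloor w/2\rfloor$ and the second claim is immediate.

For the cat gadget, the first claim holds because the flags fix the word on a component up to complement. For the second, we may assume $n<\lfloor w/2\rfloor$. Every gate of the gadget involves exactly one carrier. Mark the carrier of the gate at which each of the $n$ faults occurs.

Every lost carrier is marked, and every lost flag is an edge at a marked carrier. The unmarked carriers include vertices on both sides of the bipartite graph, so they are connected by surviving flags. They are also more than half of all carriers, so they lie in the largest component. Only marked legs can therefore be erased. $\square$

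**Lemma 1.** *Let $v\in W_G(T)$ and $v'\in W_G(T')$. Let $n_G$ be the number of loss faults that remove atoms of $G$, plus the number of its gates in $T$, plus the number in $T'$. Then $\|v+v'\|\le n_G$ for the cat gadget, and for the closed clock when $w\le7$.*

*Proof.* We may assume $n_G<\lfloor w/2\rfloor$.

For the cat gadget, mark carriers as above, and also mark the carrier of each suspect gate. The unmarked carriers are connected by edges whose constraints hold for both words. Hence $v+v'$ is constant outside at most $n_G$ legs.

For the closed clock we have $n_G\le2$. Let $z$ and $z'$ be the assignments behind the two words. Let $\kappa\in\{0,1\}$ indicate loss of the carrier, let $\ell$ be the number of lost flags, and let $\tau$ count the gates of $G$ in $T$ plus those in $T'$.

Each suspect gate accounts for at most one change point of its assignment or for one isolated flipped bit. Indeed, if the carrier's value flips at that gate, the arbitrary bit only decides on which side of the gate the change occurs. Loss of the carrier adds at most one change point to each assignment. We can therefore write $z+z'$ as a sequence $y$ with $c$ change points, plus $i$ isolated bits, where

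$$c+i\le\tau+2\kappa .$$

Let $i_L$ of the isolated bits lie on legs. Since $z+z'$ has even parity on each surviving flag, $y$ has odd parity on at most $\ell+i-i_L$ flags.

Now join the two ends of $y$ into a circle. This adds a change point exactly when $y$ has odd parity on $F_0$. Let $c^\circ$ be the number of change points on the circle, and let $\phi$ be the number of odd flags among $F_1,\dots,F_m$. Using $n_G\ge\kappa+\ell+\tau$, we obtain

$$c^\circ+\phi\;\le\;c+\ell+i-i_L\;\le\;n_G+1-i_L\;\le\;3 .$$

Since $c^\circ$ is even, it is 0 or 2. If it is 0, then $\|v+v'\|\le i_L\le n_G$.

If it is 2, one of the two arcs contains at most $m$ ticks. These belong to distinct flags, so there are exactly $\phi$ of them. Consecutive legs are separated by a tick, so this arc contains at most $\phi+1\le n_G-i_L$ legs. Adding the isolated bits gives $\|v+v'\|\le n_G$. $\square$

## Appendix C: Proof of the Theorem

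We compare the circuit with a sequence of ideal check measurements. A *history* $\eta$ specifies a Pauli operator on the data before, between and after the phases, and a flip bit for each outcome of the noisy rounds. It determines the detectors linearly. We write $\pi(\eta)$ for the product of its Pauli operators. The first outcome of each check is compared with 0, and missing outcomes are entered as 0.

A *cell* is a gadget or a data atom. Given a set $T$ of suspect gates, a cell is *bad* if one of its atoms is lost or takes part in a gate of $T$, and *good* otherwise.

**Definition (allowed history).** A history is *$T$-allowed* if it is a sum of the following contributions, one for each cell.

1. A gadget applies a word of $W_G(T)$, in the Pauli type of its check, at the end of its phase. A bad gadget may also flip its outcome.
2. A good data atom contributes its teleportation byproduct, if any.
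3. A bad data atom may apply any Pauli operators to its qubit during its lifetime, including both teleportation steps. It may also flip the outcomes of the gadgets it touches.

The minimum-weight decoder finds a smallest set $\hat T$ for which some $\hat T$-allowed history $\hat\eta$ has the observed detectors. It outputs the correction $\pi(\hat\eta)$.

The erasure decoder takes $\hat T=\emptyset$ and enlarges each $W_G(\emptyset)$ to all words that agree with $v_0$ off the erased legs, up to $\mathbf 1$. Finding $\hat\eta$ is then a linear system over $\mathbb F_2$ of polynomial size.

**Lemma 2.** *Fix the faults, and let $T$ be the set of gates with Pauli faults. For any record, each resulting operator on the encoded state is a linear combination of the operators $\pi(\eta)$, over $T$-allowed histories $\eta$ with the observed detectors.*

*Proof.* We may keep the single-qubit gates and measurements of lost atoms and hide their outcomes, since this does not affect the other atoms. Fix these hidden outcomes.

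A skipped $CZ$ equals the ideal gate followed by

$$CZ=\tfrac12\,(I\otimes I+Z\otimes I+I\otimes Z-Z\otimes Z).$$

Expand every skipped gate in this way, except those of a lost clock carrier. In each term, the remaining errors are the Pauli faults and $Z$ errors at gates of lost atoms. The latter include the partner errors of Rydberg loss.

Consider a $Z$ phase; the $X$ phase is identical after conjugation. All of its gates are $CZ$ gates. Move the errors on data atoms and flags to the end of the phase, which creates only $Z$ errors on carriers. Then expand each carrier in the computational basis. The $Z$ errors on carriers become signs. Each gate applies $Z^z$ to the carrier's partner, where $z$ is the carrier's current value, or 0 for a lost clock carrier.

The flag outcomes now impose the constraints that define $W_G(T)$. In particular, an error on a surviving flag, or on a good data atom, can occur only where those definitions leave the corresponding bit free. Each gadget therefore applies a linear combination of operators $Z^v$ with $v\in W_G(T)$.

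Let $\Pi_0$ and $\Pi_1$ be the projectors of the check. For a bad gadget, write $Z^v=Z^v(\Pi_0+\Pi_1)$. Each summand is an ideal measurement, with its outcome recorded correctly or flipped, followed by $Z^v$.

For a good gadget, the two consistent words $v$ and $v+\mathbf 1$ combine into $Z^v\Pi_s$, up to a scalar. Here $s$ is the recorded outcome, unless it was flipped by $Z$ errors on the carriers. Such errors can come only from bad data atoms.

An error at a teleportation gate, a hidden byproduct or the final replacement of an atom acts only on the qubit of a bad data atom. Every term is thus the ideal sequence of measurements with a $T$-allowed history inserted. On a code state, it vanishes unless the detectors of that history are the observed ones. In that case it is proportional to $\pi(\eta)$. $\square$

Decoding therefore succeeds if $\pi(\eta+\hat\eta)$ is a stabilizer for every such $\eta$. Lemma 2 also shows that the true set $T$ is available to the minimum-weight decoder.

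Call two cells *adjacent* if they share a gate or can affect a common detector. Call a cell *active* if it is bad for $T$ or for $\hat T$, and divide the active cells into connected components. Each loss fault and each suspect gate makes at most two cells active. These cells are adjacent, so the fault or gate belongs to a single component. For a component $K$, let $f_K$, $t_K$ and $\hat t_K$ count its loss faults, its gates in $T$ and its gates in $\hat T$.

**Lemma 3.** *In setting (a) or (b), let $\delta_K$ be the contribution of $K$ to $\eta+\hat\eta$. Then $\delta_K$ has zero detectors, and $\pi(\delta_K)$ is a stabilizer if $f_K+t_K+\hat t_K<d$.*

*Proof.* An inactive cell contributes equally to both histories, up to a check operator. Different components affect disjoint sets of detectors. Since $\eta$ and $\hat\eta$ have the same detectors, each $\delta_K$ has none. The last round is perfect, so summing detectors over time shows that $\pi(\delta_K)$ commutes with every check.

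The $X$ part of $\pi(\delta_K)$ consists of the word differences of $X$ gadgets and single-qubit errors from active data atoms. For each active data atom, choose one loss fault or suspect gate that made it active. There are two cases.

- The chosen fault or gate is counted in $n_G$ for an $X$ gadget $G$. It is then a suspect leg, or a joint loss of the data atom and its cat carrier. The bit on that leg is unconstrained, so we absorb the atom's $X$ error into the corresponding word of $G$.
- Otherwise, we charge the error to that fault or gate. It is counted in no such $n_G$, and it involves only one data qubit.

By Proposition 1 for the erasure decoder, and by Lemma 1 for the minimum-weight decoder, each $X$ gadget contributes weight at most $n_G$ up to its check. The $X$ part is therefore equivalent to an operator of weight at most $f_K+t_K+\hat t_K<d$. It commutes with all checks, so it is a stabilizer. The same argument applies to the $Z$ part. $\square$

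*Proof of the Theorem.* Part (a) follows from Lemmas 2 and 3 with $T=\hat T=\emptyset$.

For part (b), we claim that $\hat t_K\le t_K$ for every $K$. Otherwise, replace $\hat T$ and $\hat\eta$ by $T$ and $\eta$ on $K$. Since $\delta_K$ has zero detectors, this would give a valid explanation with fewer suspect gates. Thus $f_K+t_K+\hat t_K\le f+2t<d$, and Lemma 3 applies to every component.

For part (c), let $\Delta$ bound the number of cells adjacent to a cell, and let $b$ bound the number of fault locations at the gates of a cell. Both depend only on the maximum check weight and qubit degree. Set $\theta_0=(3\Delta\,2^b)^{-2}$.

A failure requires a component with $s:=f_K+2t_K\ge d$. This component has at most $2(f_K+t_K+\hat t_K)\le2s$ cells.

In a graph of maximum degree $\Delta$, at most $(3\Delta)^{j-1}$ connected sets of $j$ vertices contain a given vertex [18]. There are therefore at most $N(3\Delta)^{2s}$ choices of $K$. For each, there are at most $2^{2sb}$ choices of faulty locations, and each choice occurs with probability at most $\theta^s$. Hence

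$$p_L\le N\sum_{s\ge d}(\theta/\theta_0)^s\le2N(\theta/\theta_0)^d .$$

Finally, the erasure decoder's linear system splits over components, and component $K$ takes time $O(|K|^3)$. A component of size $j$ contains at least $j/2$ loss faults. By the same count, a given cell lies in such a component with probability at most $(p_{\rm loss}/\theta_0)^{j/2}\le2^{-j/2}$. The expected time is $O\big(N+N\sum_j j^2\,2^{-j/2}\big)=O(N)$. $\square$

## Appendix D: Uncorrectable Losses in the Gross Code

We use the conventions of Ref. [9]. Monomials of $\mathbb F_2[x,y]/(x^{12}-1,\,y^6-1)$ label the $X$ checks and the qubits of two blocks, $L$ and $R$. Check $\alpha$ acts on $L(\alpha A)$ and $R(\alpha B)$, where

$$A=x^3+y+y^2,\qquad B=y^3+x+x^2 .$$

The operator $X(g,h)$, supported on $L(g)$ and $R(h)$, commutes with all $Z$ checks exactly when $gB=hA$. It is a stabilizer exactly when $(g,h)$ is a multiple of $(A,B)$.

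We use a weight-12 operator adapted from Ref. [19]:

$$g=(1+x^8)(1+xy+x^3y^4),\qquad h=(1+x^8)(x^9y^3+xy^4+x^2y^5).$$

Direct expansion gives

$$gB+hA=(1+x^8)(1+x^4+x^8)\,x\,(y^4+y^5)=0 .$$

Let $\omega\in\mathbb F_4$ have order 3. At $(x,y)=(\omega,\omega^2)$ we have $B=0$ and $h=\omega\ne0$, so $h$ is not a multiple of $B$. Hence $\bar X=X(g,h)$ is a nontrivial logical operator.

*Proof of Proposition 2(a).* In the standard schedule, the last two CNOTs of $X$ ancilla $\alpha$ act on $L(\alpha x^3)$ in layer 6 and on $L(\alpha y^2)$ in layer 7. The $R$ qubits have their last gate in layer 6. Note that

$$g=(y^4+x^8y^4)(x^3+y^2)+xy+x^9y .$$

In an otherwise fault-free run, lose the following ten atoms during one cycle:

- the $X$ ancillas $y^4$ and $x^8y^4$, after layer 5;
- the six atoms holding $R(h)$, after layer 6;
- the two atoms holding $L(xy)$ and $L(x^9y)$, after layer 7.

Let $O$ be the product of $X$ on these atoms at the moments of loss.

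First consider the standard circuit without losses. An $X$ on ancilla $\alpha$ after layer 5 spreads to $L(\alpha x^3)$ and $L(\alpha y^2)$, and the ancilla ends in an $X$ eigenstate. So $O$ acts on the encoded state as $\pm\bar X$.

Exchanging roles at the first CNOT only relabels the atoms in these layers. In the walking circuit, the last CNOTs are reversed. There, $X$ on the atom that takes over a data qubit equals the standard data operator $X$, up to an $X$-ancilla eigenvalue. The conclusion is the same in both cases.

With the losses, the only gates skipped in this cycle are the last two of ancillas $y^4$ and $x^8y^4$. Propagate the other eight factors of $O$ back to the end of layer 5. They meet only $Z$ ancillas and $X$ ancillas whose labels have $y$-degree 1 or 5, so they pass through no skipped gate.

Applying $O$ therefore still has the effect of applying $\pm\bar X$ to the encoded state. But $O$ acts only on lost atoms. The states $|\psi\rangle$ and $\bar X|\psi\rangle$ thus leave identical records and identical states on the surviving atoms, and no decoder can recover both. $\square$

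Placing $X$ errors at the same ten locations, with no losses, applies $\bar X$ without triggering a detector. Splitting them into two sets of five gives the $\Omega(p^5)$ bound used in Sec. IV.

*Proof of Proposition 2(b).* We can write

$$(g,h)=(1+x^8)\left[\,x^9\,(x^3,\,y^3)+y^4\,(x^3,\,x)+xy^5\,(y^2,\,x)\,\right].$$

This divides the support of $\bar X$ into six pairs, each consisting of one $L$ qubit and one $R$ qubit. The pairs lie in the six distinct $X$ checks

$$x^9,\quad x^5,\quad y^4,\quad x^8y^4,\quad xy^5,\quad x^9y^5 .$$

Lose these six ancillas during one $X$ phase. The computational value of a lost ancilla commutes with its gates and is never read, so it acts as a uniformly random classical bit. With constant probability all six values are 0. The ancillas then act on the data only through their partner errors, which are $X$ errors in this phase.

In one run, let each loss occur at the gate with the pair's $L$ qubit, with a partner error. In another, let it occur at the gate with the pair's $R$ qubit, again with a partner error. The two runs have the same heralds and apply $X(g,0)$ and $X(0,h)$. These errors have the same syndrome and differ by $\bar X$, so no decoder corrects both. $\square$

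## References

[1] J. W. Staples, W. Fu, Y. Dong and J. D. Thompson, *Neural-network decoders for qubit loss*, arXiv:2611.34891.

[2] H. Perrin, S. Jandura and G. Pupillo, *Quantum error correction resilient against atom loss*, arXiv:2412.07841.

[3] G. Baranes et al., *Leveraging atom loss errors in fault tolerant quantum algorithms*, arXiv:2502.20558.

[4] M. Grassl, T. Beth and T. Pellizzari, Phys. Rev. A **56**, 33 (1997).

[5] P. Liu, S. J. S. Tan, E. Huang, U. A. Acar, H. Zhou and C. Zhao, *Low-overhead surface code with delayed atom-loss detection via Pauli envelope*, arXiv:2603.04156.

[6] M. Pavlovich, I. Rojkov, C. Wang and S. Puri, *Erasure surface code circuit without mid-circuit erasure checks*, arXiv:2607.29443.

[7] R. Bi et al., *Foliated surface codes for optimal skip-gate leakage correction*, arXiv:2611.28219.

[8] Y. Wang and T. A. Brun, *Adaptive loss-tolerant syndrome measurements*, arXiv:2603.17988.

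[9] S. Bravyi et al., Nature **627**, 778 (2024).

[10] Y. Guo, W. Ye, M. Qiao, S. Yang and C. Zhao, *Envelope-BP for delayed erasure decoding in high-rate quantum LDPC codes*, arXiv:2612.35183.

[11] R. Chao and B. W. Reichardt, PRX Quantum **1**, 010302 (2020).

[12] C. Chamberland and M. E. Beverland, Quantum **2**, 53 (2018).

[13] P. Prabhu and B. W. Reichardt, *Fault-tolerant syndrome extraction and cat state preparation with fewer qubits*, arXiv:2108.02184.

[14] P. W. Shor, *Fault-tolerant quantum computation*, Proc. 37th FOCS (1996).

[15] A. B. Khesin et al., *SpiderCat: Optimal fault-tolerant cat state preparation*, preprint (2026).

[16] A. A. Kovalev and L. P. Pryadko, Phys. Rev. A **87**, 020304(R) (2013).

[17] D. Gottesman, Quantum Inf. Comput. **14**, 1338 (2014).

[18] C. Borgs, J. Chayes, J. Kahn and L. Lovász, Random Struct. Algorithms **42**, 1 (2013).

[19] T. J. Yoder et al., *Tour de gross: A modular quantum computer based on bivariate bicycle codes*, arXiv:2506.03094.
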